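\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Bifractal exit times in Bolgiano turbulence from the Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bifractal law for the exit times of the Lagrangian velocity in two-dimensional convection has so far rested on simulations and on an analogy with random-phase signals. Here it is derived from the Boussinesq equations under explicit scaling hypotheses, with two-sided bounds that are uniform in the dissipative scale. Single-time Eulerian hypotheses give the $t^{3/2}$ law for the detrended velocity. After averaging over a uniform acceleration of the frame, or under a decoupling hypothesis, they also give the exit-time exponents up to an order beyond the bifractal kink. Richardson scaling of pair separation times extends the result to all orders. For $d$ velocity components the exponents are $\min[p,(2p+d)/3]$. At $p=d$ there is a logarithmic correction, whose coefficient is computed. An example shows that the bifractal law does not exclude Lagrangian intermittency.
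\end{abstract}

\maketitle

The velocity of a single tracer is the simplest Lagrangian observable of a turbulent flow, and much work has gone into relating its fluctuations to the Eulerian scaling laws \cite{FGV,TB}. In the Bolgiano--Obukhov regime of convection \cite{LX}, the eddies that turn over in a time $t$ should change this velocity by an amount $t^{3/2}$, which is hidden by a large-scale term linear in $t$. Bistagnino, Boffetta and Mazzino \cite{BBM} uncovered it numerically from the time $T(\delta)$ that the velocity takes to change by $\delta$. For $p\le3$ they found
\begin{equation}
\langle T^p(\delta)\rangle\sim\delta^{\chi(p)},\qquad
\chi(p)=\min\Big(p,\frac{2p+1}{3}\Big),
\label{bif}
\end{equation}
and they read the straight second branch as a sign that Lagrangian intermittency is absent (see also \cite{BMV}).

Formula (\ref{bif}) comes from the theory of random-phase signals of Biferale \emph{et al.} \cite{BCLVV}. The spectrum alone does not guarantee it: in the enstrophy cascade the analogous law fails unless the phases are randomized \cite{BCLV}. The closest results obtained from equations of motion are one-sided. Isett \cite{Isett}, for the Euler equations, and Chang \cite{Chang}, for the Navier--Stokes equations, proved that a spatial H\"older exponent $h$ gives trajectories of class $C^{1/(1-h)}$ when $1/(1-h)$ is not an integer. Such estimates allow the trajectories to be much smoother, so they cannot bound exit times from above.

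In this Letter we obtain both sides for Boussinesq convection, without assuming Gaussian or Markov statistics. The main new step is to bound the probability that a trajectory is \emph{smoother} than $t^{3/2}$. We do this in two ways, both by counting pairs of smooth trajectories. The results are conditional, since the scaling hypotheses on the flow are assumed and not proved.

We work in the unit periodic square, for times $0\le t\le1$, in large-scale units with buoyancy coefficient one. With $D=\partial_t+\bm u\cdot\nabla$, the equations are
\begin{align}
\bm a\equiv D\bm u&=-\nabla P+\theta\hat{\bm z}-\alpha\bm u+\bm f,
\quad \nabla\cdot\bm u=0,\nonumber\\
D\theta&=\kappa\nabla^2\theta-\bm G\cdot\bm u .
\label{bous}
\end{align}
Here $P$ is the periodic pressure, $\theta$ the deviation of the temperature from a profile with vertical gradient $\bm G$, and $\alpha\ge0$ a friction coefficient. The solenoidal force $\bm f$ is the viscous or hyperviscous term. We consider any ensemble of smooth solutions. Averages are taken over the ensemble and over a uniform position, and $\|F\|_n=\langle|F|^n\rangle^{1/n}$.

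The Bolgiano--Obukhov theory predicts $\delta_r\bm u\sim r^{3/5}$ and $\delta_r\theta\sim r^{1/5}$ for increments across a separation $\bm r$ larger than a dissipative scale $\eta<1$. Our standing hypothesis is that, at all times and for all $\bm r$,
\begin{equation}
\begin{gathered}
\|\delta_r\bm u\|_4\le Ar^{3/5},\qquad
\|\delta_r\theta\|_2\le A(r+\eta)^{1/5},\\
\|\bm f\|_2\le A\eta^{1/5},\qquad \kappa\le A\eta^{8/5},
\end{gathered}
\tag{B}
\end{equation}
and that $\|\bm u\|_2$, $\|\theta\|_2$, $\alpha$ and $|\bm G|$ are at most $A$. The second line gives the dimensional sizes of the dissipative terms. Nothing is assumed about high moments of the temperature, which are anomalous in simulations \cite{CMMV}. The constants implied by $\lesssim$ and $\asymp$ may depend on the constants in the hypotheses and on the exponents considered, but never on $\eta$, $t$ or $\delta$.

Let $\bm X(t)$ be a tracer released at a uniform point, with velocity $\bm v(t)$ and acceleration $\bm a(t)$. Write $\delta_t\bm v=\bm v(t)-\bm v(0)$ and $\bar{\bm a}_t=\delta_t\bm v/t$. Let $\Pi$ be the projection on one axis ($d=1$) or the identity ($d=2$). The exit time $T(\delta)$ is the first time at which $|\Pi\delta_t\bm v|$ reaches $\delta$, capped at the large-scale time $1$. In the spirit of second differences \cite{Eyink}, we remove the linear term by setting
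\begin{equation}
\Omega(t)=\max_{0\le s\le t}\big|\Pi(\delta_s\bm v-s\bar{\bm a}_t)\big| .
\end{equation}

Eulerian exponents alone cannot bound $\Omega$ from below. For $\bm f=0$ and $\theta=0$, any horizontal shear flow decaying like $e^{-\alpha t}$ solves (\ref{bous}). It may have the spectrum $k^{-11/5}$, yet $\Omega=O(t^2)$. We therefore use either of two further hypotheses.

The first is Eulerian and involves two points at one time. For $\eta\le r\le1/2$, the four-dimensional vector $(\delta_r\bm u,\delta_r\bm a)$ has a probability density $q_r$ whose height is at most dimensional:
\begin{equation}
q_r\le Ar^{-8/5}.\tag{E}
\end{equation}

The second is Richardson's law in exit-time form \cite{ABCCV}. Release another tracer $\bm X'$ uniformly in the disc of radius $\rho$ around $\bm X(0)$. Let $T_{\rm pair}(\rho)$ be the first time at which $|\Pi(\bm X'-\bm X)|$, measured in the plane, reaches $\rho$, again capped at $1$. The hypothesis is that, for all $n>0$ and $\eta\le\rho\le1$,
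\begin{equation}
\langle T_{\rm pair}^n(\rho)\rangle\le A_n\rho^{2n/5}.\tag{R}
\end{equation}
Simulations of two-dimensional convection support the exponent $2/5$ for the pair distance \cite{OT}. For $d=1$, (R) concerns exit from a strip and is a stronger assumption.

We must also specify how the large-scale acceleration is related to the local eddies. The argument behind (\ref{bif}) treats them as independent. A weak form of this decoupling is
\begin{equation}
\Pr\big(|\Pi\delta_t\bm v|\le\delta,\ \Omega\le\delta\big)
\asymp(\delta/t)^d\Pr(\Omega\le\delta)
\tag{D}
\end{equation}
for $\eta^{3/5}\le\delta\le t\le1$, with $\Omega=\Omega(t)$.

One can dispense with (D) by using a \emph{randomly accelerated frame}, by analogy with Kraichnan's random Galilean transformations \cite{Kra}. This means replacing $\bm v(t)$ by $\bm v(t)-\bm ct$ in the definition of $T$. The vector $\bm c$ is an independent, centered, isotropic Gaussian of any fixed variance, on which the constants may then depend. The change of frame is a symmetry of the vorticity form of (\ref{bous}), and it leaves $\Omega$ unchanged.

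Under (B) we prove the following three statements.

(i) \emph{For $0<t\le1$,}
\begin{equation}
\|\Omega(t)\|_{4/3}\lesssim t\,(t^{1/2}+\eta^{1/5}).
\label{upper}
\end{equation}

(ii) \emph{The bound}
\begin{equation}
\Pr\big(\Omega(t)\le\delta\big)\lesssim\xi^\gamma,\qquad
\xi\equiv\delta/t^{3/2},
\label{small}
\end{equation}
\emph{holds for all $\delta\ge\eta^{3/5}$ and $t\le1$ in each of these cases: with $\gamma=1/12$ and $d=2$ under} (E); \emph{with every $\gamma>0$ under} (R) \emph{for the same $\Pi$. If it holds for $d=2$ with some $\gamma<1$, it holds with the same $\gamma$ for the component along an independent, uniformly random axis.}

(iii) \emph{Assume} (\ref{small}). \emph{Either assume} (D) \emph{or use the randomly accelerated frame. There is a constant $\delta_0>0$ such that, for $3\eta^{3/5}\le\delta\le\delta_0$ and $0<p<d+3\gamma/2$,}
\begin{equation}
\langle T^p(\delta)\rangle\asymp
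\begin{cases}
\delta^p,&p<d,\\
\delta^d\ln(1/\delta),&p=d,\\
\delta^{(2p+d)/3},&p>d.
\end{cases}
\label{main}
\end{equation}
\emph{The lower bounds hold for every $p>0$ without} (\ref{small}). \emph{In the randomly accelerated frame,}
\begin{equation}
\langle T^d(\delta)\rangle=\frac d3\,V_d\,\psi_0\,\delta^d\ln\frac1\delta+O(\delta^d),
\label{log}
\end{equation}
\emph{where $V_1=2$, $V_2=\pi$, and $\psi_0$ is the probability density at zero of the observed acceleration $\Pi(\bm a(0)-\bm c)$.}

Taking $\xi$ to be a small constant in (\ref{small}), and using (\ref{upper}), gives the two-sided law
\begin{equation}
\langle\Omega^p(t)\rangle\asymp t^{3p/2},\qquad 0<p\le4/3,
\label{two}
\end{equation}
for $C\eta^{2/5}\le t\le1$, with $C$ a constant. For the velocity vector this needs only the Eulerian hypotheses (B) and (E), with no decoupling and no change of frame.

The range of orders in (\ref{main}) depends on the hypothesis used. Under (R) it is all $p>0$. For $d=1$ this gives (\ref{bif}) at every order, corrected by a logarithm at $p=1$. For a random axis, the $d=2$ version of (R) already gives $p<5/2$. Under (E) the range is $p<17/8$ for the vector and $p<9/8$ for a random axis, which in both cases passes the kink.

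We begin with the proof of (i). It adapts the coarse-graining estimates of \cite{CET,Isett} and the representation of the pressure by velocity increments \cite{Con}. By incompressibility $\bm X(t)$ is uniform at all times in each realization, so a field has the same norms along the trajectory as at a fixed point.

Let $\bm b=\theta\hat{\bm z}-\nabla P$. For $\eta\le\ell\le1$ let $\bm b_\ell=\phi_\ell*\bm b$, where $\phi_\ell$ is a standard even mollifier supported in $y<\ell/2$. Let $\Gamma$ be the periodic Green function of $\nabla^2$, and $\Gamma_\ell=\phi_\ell*\Gamma$. From $\nabla^2P=\partial_z\theta-\partial_i\partial_j(u_iu_j)$ we obtain
\begin{equation}
\bm b_\ell(\bm x)=\int\big[\bm K^{ij}_\ell\,\delta_yu_i\,\delta_yu_j
+\bm L_\ell\,\theta(\bm x+\bm y)\big]d^2y ,
\label{rep}
\end{equation}
with $\bm K^{ij}_\ell(\bm y)=-\nabla\partial_i\partial_j\Gamma_\ell$ and $\bm L_\ell(\bm y)=\phi_\ell\hat{\bm z}-\nabla\partial_z\Gamma_\ell$. The integral is over the periodic cell centered at the origin. Increments may replace velocities in (\ref{rep}) because $\bm K^{ij}_\ell$ integrates to zero against any solenoidal field, in either index. The standard bounds on $\Gamma$ give
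\begin{gather*}
|\nabla^k\bm K_\ell|\lesssim(\ell+y)^{-3-k},\quad
|\nabla^k\bm L_\ell|\lesssim(\ell+y)^{-2-k},\\
|\bm K_\ell-\bm K_0|\lesssim y^{-3}\min(1,\ell/y).
\end{gather*}

The part of $\bm b$ linear in $\theta$ is the solenoidal projection of $\theta\hat{\bm z}$, and this projection does not increase $\|\cdot\|_2$. For the quadratic part we use Minkowski's inequality and $\|\delta_yu_i\delta_yu_j\|_2\lesssim y^{6/5}$. This gives $\|\bm b\|_2\lesssim1$ and
\begin{equation}
\|\bm b-\bm b_\ell\|_2\lesssim\ell^{1/5},\qquad
\|\nabla\bm b_\ell\|_2\lesssim\ell^{-4/5}.
\label{bl}
\end{equation}
For the second bound, the derivative is moved onto the kernels and $\theta(\bm x+\bm y)$ is then replaced by $\delta_y\theta$. Since $\bm a=\bm b-\alpha\bm u+\bm f$, the choice $\ell=\max(r,\eta)$ for $r\le1$ yields
\begin{equation}
\|\bm a\|_2\lesssim1,\qquad\|\delta_r\bm a\|_2\lesssim(r+\eta)^{1/5}.
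\label{ar}
\end{equation}

Next we differentiate (\ref{rep}) along the flow. By incompressibility, the integration point $\bm x+\bm y$ may be advected together with $\bm x$. Hence
\begin{align*}
D\bm b_\ell=\int\big[&(\delta_y\bm u\cdot\nabla)\bm K^{ij}_\ell\,\delta_yu_i\,\delta_yu_j\\
&+2\bm K^{ij}_\ell\,\delta_yu_i\,\delta_ya_j
+(\delta_y\bm u\cdot\nabla)\bm L_\ell\,\delta_y\theta\\
&+\kappa\nabla^2\bm L_\ell\,\delta_y\theta
-\bm L_\ell\,\bm G\cdot\bm u(\bm x+\bm y)\big]d^2y .
\end{align*}
We have subtracted $\theta(\bm x)$ in the third and fourth terms, where its coefficient integrates to zero. By H\"older's inequality, (B) and (\ref{ar}), each of the first three terms has $\|\cdot\|_{4/3}$ at most a constant times
\[
\int(\ell+y)^{-11/5}d^2y\lesssim\ell^{-1/5}.
\]
The last two are $\lesssim\kappa\ell^{-9/5}$ and $\lesssim\ln(2/\ell)$. Thus $\|D\bm b_\ell\|_{4/3}\lesssim\ell^{-1/5}$.

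Integrate this between times $s$ and $s'$, with $\ell=\max(|s-s'|^{5/2},\eta)$, and use (\ref{bl}) at both ends. Friction adds $O(|s-s'|)$ to the change of $\bm a$, and $\bm f$ adds $O(\eta^{1/5})$. Therefore
\begin{equation}
\|\bm a(s)-\bm a(s')\|_{4/3}\lesssim|s-s'|^{1/2}+\eta^{1/5}.
\label{at}
\end{equation}
Since $\Omega(t)\le2\int_0^t|\bm a(s)-\bm a(0)|\,ds$, statement (i) follows.

For (ii) we may assume that $\xi$ is below a small constant, as (\ref{small}) is otherwise trivial. In particular $t\ge\delta^{2/3}\ge\eta^{2/5}$. Tile the domain by squares $Q$ of side $\lambda$. Let $\bm u_Q$ and $\bm a_Q$ be the initial averages over the square that contains the tracer. By (B) and (\ref{ar}),
\begin{equation}
\begin{gathered}
\|\bm v(0)-\bm u_Q\|_4\lesssim\lambda^{3/5},\\
\|\bm a(0)-\bm a_Q\|_2\lesssim(\lambda+\eta)^{1/5}.
\end{gathered}
\label{cell}
\end{equation}

We measure sets of pairs by averaging over the first tracer and integrating over the initial position of the second. Suppose that certain ``good'' tracers have probability $m$, and that within each square they are sorted into at most $N$ classes. Call two good tracers \emph{partners} if they share a square and a class. The Cauchy--Schwarz inequality, applied first to the areas of the classes and then over the ensemble, shows that the measure $M$ of the partners obeys
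\begin{equation}
M\ge m^2\lambda^2/N .
\label{count}
\end{equation}

Assume first (E), with $d=2$. The idea is that smooth tracers follow parabolas, and motion on parabolas conserves volume in the space of positions, velocities and accelerations. Close pairs are very dense in that space, and (E) forbids such a density once they have separated.

Measure time in units of $t$ and length in units of $t^{5/2}$. The bounds (E) and (\ref{at})--(\ref{count}) keep their form, the domain has side at least $1$, and the event in question is $\Omega(1)\le\xi$. Put $\xi=\mu^{12}$, so that $\eta\le\mu^{20}$ in the new units. Choose $\lambda$ between $\mu^3/2$ and $\mu^3$. Call a tracer good if
\[
\Omega(1)\le\mu^{12},\quad|\bm v(0)-\bm u_Q|\le\mu,\quad
|\bm a(0)-\bm a_Q|\le\mu^{1/10},
\]
and if $\bm a(0)$ and $\bm a(1)$ lie within $\mu^3$ of the means of $\bm a$ over $[0,\mu^8]$ and $[1-\mu^8,1]$, respectively.

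By (\ref{cell}) and Markov's inequality, the second and third conditions fail with probabilities $O(\mu^{16/5})$ and $O(\mu)$. By (\ref{at}), the last two fail with probability $O(\mu^{4/3})$. Hence
\[
\Pr(\Omega(1)\le\xi)\le m+O(\mu).
\]

For a good tracer the two short-time means lie within $\mu^{12}/\mu^8$ of $\bar{\bm a}_1$. So $\bm a(0)$ and $\bm a(1)$ both equal $\bar{\bm a}_1+O(\mu^3)$. We also have $\bm v(0)=\bm v(1)-\bar{\bm a}_1$ and
\[
\bm X(0)=\bm X(1)-\bm v(1)+\bar{\bm a}_1/2+O(\mu^{12}).
\]
Take $N=1$, and let $\bm r,\bm w,\bm g$ be the differences of position, velocity and acceleration of two partners at the \emph{final} time. Then
\[
|\bm r-\bm w+\bm g/2|\lesssim\mu^3,\quad|\bm w-\bm g|\lesssim\mu,\quad
|\bm g|\lesssim\mu^{1/10}.
\]
In particular $r<1/2$ for small $\mu$. At fixed $\bm r$, the first two inequalities confine $(\bm w,\bm g)$ to a nonrandom set of four-dimensional volume $O(\mu^8)$.

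The flow preserves the measure of pairs, so $M$ can be bounded from the Eulerian statistics at the final time:
\[
M\lesssim\eta^2+\mu^8\int_{\eta<r<1/2}r^{-8/5}d^2r\lesssim\mu^8 .
\]
By (\ref{count}), $m^2\mu^6\lesssim\mu^8$. Thus $m\lesssim\mu$, which proves (\ref{small}) with $\gamma=1/12$.

Assume instead (R), and return to the original units. Now the idea is that there are only polynomially many distinguishable parabolas, while two tracers on the same parabola stay together for many turnover times.

Let $\xi\le1/8$ and $\rho=8\delta\, t$, so that $\eta\le\rho\le t^{5/2}$. Choose $\lambda$ between $\rho/8$ and $\rho/4$, and put $\Lambda=\xi^{-\gamma}$. Call a tracer good if
\[
\Omega(t)\le\delta,\quad|\bm v(0)-\bm u_Q|\le\Lambda t^{3/2},\quad
|\bar{\bm a}_t-\bm a_Q|\le\Lambda t^{1/2}.
\]
By (\ref{at}) and (\ref{cell}), $\Pr(\Omega(t)\le\delta)\le m+O(\xi^\gamma)$.

In each square, sort the good tracers by placing $\Pi\bm v(0)$ in bins of diameter $\delta$ and $\Pi\bar{\bm a}_t$ in bins of diameter $\delta/t$. This takes $N\lesssim(\Lambda/\xi)^{2d}$ classes. For $s\le t$ a good tracer satisfies
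\[
\big|\Pi\big(\bm X(s)-\bm X(0)-s\bm v(0)-\tfrac12s^2\bar{\bm a}_t\big)\big|\le\delta\, t .
\]
Throughout $[0,t]$, the projected distance between partners is therefore at most
\[
\sqrt2\,\lambda+\big(1+\tfrac12+2\big)\delta\, t<\rho .
\]
So partners have $T_{\rm pair}(\rho)\ge t$. By (R) and Markov's inequality,
\[
M\le\pi\rho^2\Pr\big(T_{\rm pair}(\rho)\ge t\big)\lesssim\rho^2\xi^{2n/5}.
\]
With (\ref{count}) this gives $m\lesssim(\Lambda/\xi)^d\xi^{n/5}$. The choice $n=5d+5(d+1)\gamma$ gives $m\lesssim\xi^\gamma$, as required. Note that each $\gamma$ uses only one moment in (R).

For a random axis, let $\Omega_2$ be the value of $\Omega$ for $d=2$. Projecting the vector that attains this maximum gives $\Omega\ge\Omega_2|\cos\varphi|$, with $\varphi$ uniform and independent of $\Omega_2$. Since $\Pr(|\cos\varphi|\le x)\le x$,
\[
\Pr(\Omega\le\delta)\le\int_0^1\Pr(\Omega_2\le\delta/x)\,dx\lesssim\xi^\gamma
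\]
for $\gamma<1$. This completes (ii).

We come to the exit times. From the definitions, for $t\le1$,
\begin{align}
&\{|\Pi\delta_t\bm v|\le\delta/3,\ \Omega\le\delta/3\}\subset\{T\ge t\}\nonumber\\
&\qquad\subset\{|\Pi\delta_t\bm v|\le2\delta,\ \Omega\le2\delta\}.
\label{incl}
\end{align}
By (\ref{upper}), there is a constant $\epsilon>0$ such that $\Pr(\Omega\le\delta/3)\ge1/2$ for $t\le\epsilon\delta^{2/3}$. Then (D) gives the first of the following bounds, and (D) with (\ref{small}) gives the second:
\begin{align}
\Pr(T\ge t)&\gtrsim(\delta/t)^d,&&\delta\le t\le\epsilon\delta^{2/3},\label{lo}\\
\Pr(T\ge t)&\lesssim(\delta/t)^d\min(1,\xi^\gamma),&&\delta\le t\le1.\label{hi}
\end{align}
For $t\le2\delta$ the second bound is trivial.

In the accelerated frame these bounds need no (D). Let $\psi$ be the Gaussian density of $\Pi\bm c$. For a given trajectory, the values of $\Pi\bm c$ for which $T\ge t$ lie in the closed ball of radius $\delta/t$ around $\Pi\bar{\bm a}_t$. There are none unless $\Omega\le2\delta$. Since $\psi$ is bounded, (\ref{hi}) follows.

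If $\Omega<\delta$, these values include the concentric open ball of radius $(\delta-\Omega)/t$. By (\ref{ar}), $|\bar{\bm a}_t|$ is below a fixed constant with probability at least $3/4$. In the range of (\ref{lo}), this event and $\Omega\le\delta/3$ occur together with probability at least $1/4$. On their intersection $\psi$ is bounded below on the ball, and (\ref{lo}) follows.

Now insert these bounds in
\[
\langle T^p\rangle=p\int_0^1t^{p-1}\Pr(T\ge t)\,dt .
\]
Times $t<\delta$ contribute at most $\delta^p$. Times $t>\delta^{2/3}$ contribute $O(\delta^{(2p+d)/3})$, provided that $p<d+3\gamma/2$. The remaining times contribute at most a constant times
\[
\delta^d\int_\delta^{\delta^{2/3}}t^{p-d-1}dt ,
\]
and at least a constant times the same expression with upper limit $\epsilon\delta^{2/3}$. For small $\delta$ both have the order stated in (\ref{main}).

To obtain (\ref{log}), let $\delta\le t\le\delta^{2/3}$. By (\ref{upper}), the radii of the two balls have a mean relative difference $O(t/\delta^{2/3})$. By (\ref{at}), $\langle|\bar{\bm a}_t-\bm a(0)|\rangle\lesssim\delta^{1/3}\le\delta/t$. The density $\psi$ is bounded and Lipschitz, and $\psi_0=\langle\psi(\Pi\bm a(0))\rangle$. Hence
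\begin{equation}
\Pr(T\ge t)=V_d\frac{\delta^d}{t^d}
\Big[\psi_0+O\Big(\frac\delta t+\frac{t}{\delta^{2/3}}\Big)\Big].
\end{equation}
Multiply by $d\,t^{d-1}$ and integrate over this range. The main term gives the logarithm in (\ref{log}). The error terms and the other times give $O(\delta^d)$. This completes (iii).

Under (D) there is also a converse. If (\ref{main}) holds at some $p>d$, then Markov's inequality and the first inclusion in (\ref{incl}) give (\ref{small}) with $\gamma=2(p-d)/3$. Given (B) and (D), the bifractal law at all orders is thus \emph{equivalent} to (\ref{small}) for all $\gamma$. It limits how often a trajectory is unusually smooth, and says nothing about rare violent events.

An example makes this explicit. Take a scalar signal with acceleration $-c+W(t)+J(t)$, where $c$ is a standard Gaussian, $W$ a Brownian motion and $J$ a Poisson process of unit rate, all independent. The jumps mimic crossings of temperature fronts. The bounds $\|a\|_2\lesssim1$, (\ref{upper}) and (\ref{at}) hold with $\eta=0$.

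To check (\ref{small}), let $\tau=\delta^{2/3}$ and take the second differences of $v$ with step $\tau$ on $\lfloor t/2\tau\rfloor$ disjoint windows. They are independent, and each contains an independent Gaussian term of variance $2\delta^2/3$. If $\Omega\le\delta$, each has modulus at most $4\delta$, which has probability below a fixed number smaller than one. So $\Pr(\Omega\le\delta)$ decays exponentially in $t/\tau$, and (\ref{small}) holds for all $\gamma$.

The proof of (iii) for the accelerated frame then gives (\ref{main}) for this signal at all orders. Yet $\langle(\delta_ta)^2\rangle\asymp\langle(\delta_ta)^4\rangle\asymp t$, so the flatness of the acceleration increments diverges like $1/t$. The exponents (\ref{bif}) therefore do not imply the absence of intermittency inferred in \cite{BBM}.

In summary, the Boussinesq equations with the Eulerian hypotheses (B) and (E) give the hidden $t^{3/2}$ scaling of the Lagrangian velocity from both sides. With (B) and (R) they give the exit-time moments of every order up to constant factors, under (D) or in a randomly accelerated frame. The kink carries a logarithm, and it moves from $p=1$ to $p=2$ when the whole velocity vector is observed. Both predictions can be tested on recorded trajectories. We have not reached the orders $p=2,3$ of a single component from Eulerian hypotheses alone, nor removed (D) in the laboratory frame. The exponent $1/12$ has not been optimized.

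\end{document}
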